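\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{{B^n}}
\newcommand{\sn}{{\mathbb S}^{n-1}}
\newcommand{\sln}{\operatorname{SL}(n)}
\newcommand{\gln}{\operatorname{GL}(n)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}[1]{\vert #1\vert}
\newcommand{\hls}[1]{\operatorname{S}_{#1}\!}
\newcommand{\one}{\mathbf 1}
\renewcommand{\d}{\,\mathrm{d}}

\title[A short proof of the affine HLS inequalities]{A short proof of the affine Hardy--Littlewood--Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sharp affine Hardy--Littlewood--Sobolev inequalities of Haddad and Ludwig are proved, together with their equality cases, without Burchard's theorem on equality in the Riesz rearrangement inequality. Assigning new heights to the level sets of an extremal function leads to a convolution identity that only Gaussians satisfy.
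\end{abstract}

\maketitle

\section{Introduction}

Let $0<\alpha<n$ and $p=2n/(n+\alpha)$. By Lieb's sharp form \cite{Lieb83} of the Hardy--Littlewood--Sobolev (HLS) inequality, every non-negative $f\in L^p(\R^n)$ satisfies
\begin{equation}\label{eq_HLS}
\gamma_{n,\alpha}\Vert f\Vert_p^2\ge
\int_{\R^n}\int_{\R^n} \frac{f(x) f(y)}{\vert x-y\vert^{n-\alpha}} \d x\d y,
\end{equation}
where
\[
\gamma_{n,\alpha}= \pi^{\frac{n-\alpha}2}\frac{\Gamma(\frac{\alpha}2)}{\Gamma(\frac{n+\alpha}2)}\Big(\frac{\Gamma(n)}{\Gamma(\frac n2)}\Big)^{\frac \alpha n}.
\]
The extremal functions are exactly $a(1+\lambda|x-x_0|^2)^{-(n+\alpha)/2}$ with $a\ge0$, $\lambda>0$, and $x_0\in\R^n$.

Many Euclidean inequalities have stronger versions that are invariant under all volume-preserving affine maps, a model case being Zhang's affine Sobolev inequality \cite{Zhang99}. For \eqref{eq_HLS}, such a version was found by Haddad and Ludwig \cite{HL} (see \cite{LZL, BC, WW} for subsequent work). The purpose of this paper is to give a simpler proof of their theorem.

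\begin{theorem}[Haddad and Ludwig]\label{thm_main}
If $\,0<\alpha<n$ and $f\in L^{p}(\R^n)$ is non-negative, then
\begin{multline*}
\gamma_{n,\alpha} \Vert f\Vert_{p}^2
\ge
(n \omega_n)^{1-\frac \alpha n}\Big(
\int_{\sn}\Big(\int_0^\infty t^{\alpha-1} \int_{\R^n} f(x)f(x+t\xi) \d x\d t\Big)^{\frac n \alpha}\d \xi\Big)^{\frac \alpha n} \\
\ge
\int_{\R^n}\int_{\R^n} \frac{f(x) f(y)}{\vert x-y\vert^{n-\alpha}} \d x\d y.
\end{multline*}
The first inequality is an equality if and only if
\begin{equation}\label{eq_extremal}
f(x) = a (1 +|\phi (x-x_0)|^2)^{-(n+\alpha)/2}
\end{equation}
for some $a\ge 0$, $\phi\in\gln$, and $x_0\in\R^n$. The second is an equality for all radially symmetric $f$.
\end{theorem}

\noindent
We write $\omega_n$ for the volume of the unit ball $\B$ and $\mathrm d\xi$ for surface measure on its boundary $\sn$. Functions that agree almost everywhere are identified.

The proof in \cite{HL} rests on three results: Lieb's theorem, the Riesz rearrangement inequality, and Burchard's theorem \cite{Burchard96} on equality in the latter. The first two are textbook material \cite[Theorems 4.3 and 3.7]{LL}, and they give the inequalities quickly. We keep this part of the argument, except that no truncation of $f$ is needed.

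The hard part is to show that extremal functions have ellipsoidal level sets. Riesz's inequality is applied with a kernel of unknown shape, so the strict rearrangement theorem for radial kernels \cite{Lieb77, CM} does not apply. This is where \cite{HL} invokes Burchard's theorem, which she herself applied to the closely related weak Young inequality. Its proof goes through a classification of all extremal triples of measurable sets, by a long induction on the dimension.

We replace this classification by three short steps.
\begin{enumerate}
\item[(i)] Equality in Riesz's inequality is a property of the level sets. We may therefore change their heights so that all three symmetrals become heat kernels.
\item[(ii)] By expanding a square in $L^2(\R^n)$, we see that the modified functions inherit the semigroup law of the heat kernel.
\item[(iii)] The Fourier transform shows that they are Gaussians, and so their level sets are ellipsoids.
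\end{enumerate}
Step (iii) uses P\'olya's characterization of the normal law \cite{Polya}, whose proof we include. Characterizations of Gaussians were used to identify extremal functions of other inequalities by Lieb \cite{Lieb90} and Carlen \cite{Carlen91}. We are not aware of an earlier use of (i) and (ii) for the equality cases of Riesz's inequality. Beyond basic integration theory and the uniqueness of Fourier transforms, the proof quotes only Lieb's theorem for radial functions and Riesz's inequality without its equality cases.

Theorem~\ref{thm_main} is proved in Sections \ref{sec_body} and \ref{sec_main}. In Section~\ref{sec_large}, we show that the same argument removes Burchard's results from the case $\alpha>n$.

\section{Preliminaries}

We fix notation for symmetrization, star-shaped sets, and Gaussians. All functions are taken to be Borel measurable, $\vol{E}$ is the Lebesgue measure of a set $E$, and $0\cdot\infty=0$.

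\subsection{Symmetrization}
For $f,k,g:\R^n\to[0,\infty]$, put $g^-(x)=g(-x)$ and
\[
I(f,k,g)=\int_{\R^n}\int_{\R^n} f(x)k(x-y)g(y)\d x\d y=\int_{\R^n}k(z)\,(f*g^-)(z)\d z.
\]
If $\vol{\{f>t\}}<\infty$ for all $t>0$, the Schwarz symmetral $f^\star$ is the function for which each $\{f^\star>t\}$ is the centered open ball of volume $\vol{\{f>t\}}$. It has the same $L^r$ norms as $f$. The following is \cite[Theorem 3.7]{LL}.

\begin{theorem}[Riesz's inequality]\label{thm_riesz}
If $f,k,g\ge0$ are finite almost everywhere and their superlevel sets at positive heights have finite measure, then
\[I(f,k,g)\le I(f^\star,k^\star,g^\star).\]
\end{theorem}

Let $q(x)=|x|^2$. We call $u:\R^n\to[0,\infty]$ \emph{admissible} if $\vol{\{u<r\}}=\vol{\{q<r\}}$ for all $r>0$. A \emph{profile} is a $C^1$ function $F:(0,\infty)\to(0,\infty)$ with $F'<0$ everywhere and $\lim_{r\to\infty}F(r)=0$. We extend it to $[0,\infty]$ by taking limits. For admissible $u$ and a profile $F$,
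\begin{equation}\label{eq_layer}
F(u)^\star=F(q)\qquad\text{and}\qquad F(u)=\int_0^\infty \one_{\{u<r\}}\,|F'(r)|\d r.
\end{equation}

\subsection{Star-shaped sets}
A radial function $\rho_K:\sn\to[0,\infty]$ determines the star-shaped set $K=\{t\xi\in\R^n:\xi\in\sn,\ 0\le t\le\rho_K(\xi)\}$. Its gauge function and its volume are given by
\[
\Vert t\xi\Vert_K=\frac t{\rho_K(\xi)}\quad(t>0),\qquad \vol K=\frac1n\int_{\sn}\rho_K(\xi)^n\d\xi.
\]
Since $\vol{\{\Vert\cdot\Vert_K<r\}}=r^n\vol K$, the function $\Vert\cdot\Vert_K^2$ is admissible whenever $\vol K=\omega_n$.

\subsection{Gaussians}
For a probability density $k$, let $\hat k(y)=\int_{\R^n} e^{i\langle x,y\rangle}k(x)\d x$. This function is continuous, equals $1$ at the origin, and determines $k$. For a positive definite matrix $C$, the centered Gaussian density
\begin{equation}\label{eq_gauss}
(2\pi)^{-n/2}(\det C)^{-1/2}\,e^{-|C^{-1/2}x|^2/2}
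\end{equation}
has the transform $e^{-\langle Cy,y\rangle/2}$. For $t>0$, the profile $G_t(r)=(2\pi t)^{-n/2}e^{-r/(2t)}$ gives the heat kernel $h_t=G_t(q)$, which is even and satisfies $h_s*h_t=h_{s+t}$.

\section{The Star-shaped Set $\hls\alpha f$}\label{sec_body}

The material of this section is taken from \cite[Section 3]{HL}. For $f\ge 0$ and $\alpha>0$, define the star-shaped set $\hls\alpha f$ and the number $A_\alpha(f)\in[0,\infty]$ by
\[
\rho_{\hls\alpha f}(\xi)^\alpha=\int_0^\infty t^{\alpha-1}(f*f^-)(t\xi)\d t,\qquad
A_\alpha(f)=n\omega_n^{1-\frac\alpha n}\vol{\hls\alpha f}^{\frac\alpha n}.
\]
Thus $A_\alpha(f)$ is the middle term in Theorem~\ref{thm_main}. In polar coordinates,
\begin{equation}\label{eq_polar}
I(f,\Vert\cdot\Vert_K^{\alpha-n},f)=\int_{\sn}\rho_K(\xi)^{n-\alpha}\rho_{\hls\alpha f}(\xi)^\alpha\d\xi.
\end{equation}

Let $0<\alpha<n$. As $K$ runs through the star-shaped sets of volume $\omega_n$, the function $\rho_K^{n-\alpha}$ runs through all non-negative functions of norm $(n\omega_n)^{1-\alpha/n}$ in $L^{n/(n-\alpha)}(\sn)$. The dual description of the norm of $L^{n/\alpha}(\sn)$, which is valid also when this norm is infinite, now gives
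\begin{equation}\label{eq_sup}
A_\alpha(f)=\sup_{\vol K=\omega_n} I(f,\Vert\cdot\Vert_K^{\alpha-n},f).
\end{equation}
If $0<A_\alpha(f)<\infty$, then \eqref{eq_polar} shows that the dilate of $\hls\alpha f$ of volume $\omega_n$ attains the supremum.

\section{Affine HLS Inequalities for $0<\alpha<n$}\label{sec_main}

Our first lemma allows us to change the heights of the level sets.

\begin{lemma}\label{lem_heights}
Let $u$ and $v$ be admissible. If
\begin{equation}\label{eq_profiles}
I(F_1(u),F_2(v),F_3(u))=I(F_1(q),F_2(q),F_3(q))
\end{equation}
holds, with finite sides, for one triple of profiles, then it holds for every triple of profiles.
\end{lemma}

\begin{proof}
By Riesz's inequality,
\[
D(r)=I(\one_{\{q<r_1\}},\one_{\{q<r_2\}},\one_{\{q<r_3\}})-I(\one_{\{u<r_1\}},\one_{\{v<r_2\}},\one_{\{u<r_3\}})\ge0
\]
for $r\in(0,\infty)^3$. By \eqref{eq_layer} and Tonelli's theorem, the right side of \eqref{eq_profiles} is the sum of the left side and
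\[
\int_{(0,\infty)^3}D(r)\,|F_1'(r_1)F_2'(r_2)F_3'(r_3)|\d r.
\]
The hypothesis forces $D=0$ almost everywhere, so this integral vanishes for every triple.
\end{proof}

The second lemma solves the convolution equation that will arise. The passage from \eqref{eq_polya} to the Gaussian is P\'olya's theorem \cite{Polya}.

\begin{lemma}\label{lem_gauss}
Let $k$ and $f_t$, for $t>0$, be probability densities on $\R^n$, and set $k_t(x)=t^{-n/2}k(x/\sqrt t)$. If
\begin{equation}\label{eq_semigroup}
f_s*f_t^-=k_{s+t}\qquad\text{for all } s,t>0,
\end{equation}
then $k$ is a centered Gaussian density and $f_1$ is a translate of $k$.
\end{lemma}

\begin{proof}
Taking Fourier transforms, we get
\begin{equation}\label{eq_fourier}
\hat f_s(y)\,\overline{\hat f_t(y)}=\hat k(\sqrt{s+t}\,y).
\end{equation}
In particular, $\hat k(\sqrt{2t}\,y)=|\hat f_t(y)|^2\ge0$, and hence $\hat k(\sqrt{s+t}\,y)^2=\hat k(\sqrt{2s}\,y)\,\hat k(\sqrt{2t}\,y)$. Setting $s=1/2$ and letting $t\to0$ gives
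\begin{equation}\label{eq_polya}
\hat k(y)=\hat k(y/\sqrt2)^2.
\end{equation}
So $\hat k(y)=\hat k(y/\sqrt m)^m$ for $m=2,4,8,\dots$, which shows that $\hat k>0$. Along these $m$,
\begin{align*}
-\log\hat k(y)&=\lim_{m\to\infty} m\big(1-\hat k(y)^{1/m}\big)\\
&=\lim_{m\to\infty}\int_{\R^n}m\Big(1-\cos\frac{\langle x,y\rangle}{\sqrt m}\Big)k(x)\d x
=\frac12\int_{\R^n}\langle x,y\rangle^2k(x)\d x.
\end{align*}
The last step follows from Fatou's lemma, because the integrands are non-negative and do not exceed their pointwise limit. Thus $k$ has finite second moments. Their matrix $C$ is positive definite, as $k$ is a density, and $k$ is the Gaussian \eqref{eq_gauss}.

By \eqref{eq_semigroup},
\begin{equation}\label{eq_moment}
\int_{\R^n}\int_{\R^n}|x-z|^2f_s(x)f_t(z)\d x\d z=(s+t)\tr C,
\end{equation}
so every $f_t$ has finite second moments by Fubini's theorem. Since $f_s*f_t^-$ has mean zero, all $f_t$ have the same mean $x_0$. For $s=t$, equation \eqref{eq_moment} reads $\int_{\R^n}|x-x_0|^2f_t(x)\d x=t\tr C$, and therefore
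\[
|\hat f_t(y)-e^{i\langle x_0,y\rangle}|\le|y|\sqrt{t\tr C}.
\]
Letting $t\to0$ in \eqref{eq_fourier} with $s=1$, we find $\hat f_1(y)=e^{i\langle x_0,y\rangle}\hat k(y)$, that is, $f_1=k(\cdot-x_0)$.
\end{proof}

The two lemmas yield the special case of Burchard's theorem that we need.

\begin{proposition}\label{prop_rigid}
Let $F$ and $H$ be profiles, let $K$ be star-shaped with $\vol K=\omega_n$, and let $f\ge0$ satisfy $f^\star=F(q)$. If
\[
I(f,H(\Vert\cdot\Vert_K^2),f)=I(f^\star,H(q),f^\star)<\infty,
\]
then $f(x)=f^\star(\psi(x-x_0))$ for some $\psi\in\sln$ and $x_0\in\R^n$.
\end{proposition}

\begin{proof}
After a change on a null set, $f\le F(0)$. As $F:[0,\infty]\to[0,F(0)]$ is a decreasing bijection, we can write $f=F(u)$, and $u$ is admissible because $\{u<r\}=\{f>F(r)\}$. With $v=\Vert\cdot\Vert_K^2$, define
\[
f_t=G_t(u),\qquad k_t=G_t(v).
\]
Both functions have the symmetral $h_t$, so they are bounded probability densities and $\Vert k_t\Vert_2=\Vert h_t\Vert_2$. The homogeneity of $v$ gives $k_t(x)=t^{-n/2}k_1(x/\sqrt t)$.

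Fix $s,t>0$ and consider the bounded probability density $w=f_s*f_t^-$. By Lemma~\ref{lem_heights},
\[
\int_{\R^n} w\,k_{s+t}\d x=I(f_s,k_{s+t},f_t)=I(h_s,h_{s+t},h_t)=\Vert h_{s+t}\Vert_2^2.
\]
By the Riesz and Cauchy--Schwarz inequalities,
\[
\Vert w\Vert_2^2=I(f_s,w,f_t)\le I(h_s,w^\star,h_t)=\int_{\R^n} w^\star h_{s+t}\d x\le\Vert w\Vert_2\Vert h_{s+t}\Vert_2.
\]
Consequently,
\[
\Vert w-k_{s+t}\Vert_2^2=\Vert w\Vert_2^2-2\Vert h_{s+t}\Vert_2^2+\Vert h_{s+t}\Vert_2^2\le0,
\]
and \eqref{eq_semigroup} holds. By Lemma~\ref{lem_gauss}, the function $f_1=(2\pi)^{-n/2}e^{-u/2}$ is a translate of a density of the form \eqref{eq_gauss}. This means that
\[
u(x)=\log\det C+|C^{-1/2}(x-x_0)|^2
\]
almost everywhere. An admissible function has essential infimum $0$, so $\det C=1$, and we take $\psi=C^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
Let $K$ be star-shaped with $\vol K=\omega_n$. By \eqref{eq_layer} for the profile $H(r)=r^{(\alpha-n)/2}$, the symmetral of $\Vert\cdot\Vert_K^{\alpha-n}$ is $|\cdot|^{\alpha-n}$. Hence Riesz's inequality and \eqref{eq_HLS} give
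\begin{equation}\label{eq_chain}
I(f,\Vert\cdot\Vert_K^{\alpha-n},f)\le I(f^\star,|\cdot|^{\alpha-n},f^\star)\le\gamma_{n,\alpha}\Vert f\Vert_p^2.
\end{equation}
In view of \eqref{eq_sup}, this proves the first inequality.

Suppose that equality holds and that $f\ne0$. Then $0<A_\alpha(f)<\infty$, so some $K$ attains the supremum in \eqref{eq_sup}, and for this $K$ both inequalities in \eqref{eq_chain} are equalities. By Lieb's theorem, $f^\star=F(q)$ for the profile $F(r)=a(1+\lambda r)^{-(n+\alpha)/2}$ with some $a,\lambda>0$. Proposition~\ref{prop_rigid} now gives \eqref{eq_extremal} with $\phi=\sqrt\lambda\,\psi$.

Conversely, a function of the form \eqref{eq_extremal} can be written as $f(x)=f_0(\psi(x-x_0))$, where $\lvert\det\psi\rvert=1$ and $f_0$ is extremal in \eqref{eq_HLS}. For $K=\psi^{-1}\B$, a change of variables shows that
\begin{equation}\label{eq_converse}
I(f,\Vert\cdot\Vert_K^{\alpha-n},f)=I(f_0,|\cdot|^{\alpha-n},f_0)=\gamma_{n,\alpha}\Vert f\Vert_p^2,
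\end{equation}
so equality holds by \eqref{eq_sup}.

The second inequality follows by taking $K=\B$ in \eqref{eq_sup}. If $f$ is radially symmetric, then $\rho_{\hls\alpha f}$ is a constant $c$, and by \eqref{eq_polar} both sides equal $n\omega_nc^\alpha$. \qed

\section{Affine HLS Inequalities for $\alpha>n$}\label{sec_large}

For $\alpha>n$, inequality \eqref{eq_HLS} holds in the opposite direction, with the same formulas for $p$, for $\gamma_{n,\alpha}$, and for the extremal functions. This is due to Dou and Zhu \cite{DZ} (see also Beckner \cite{Beckner}). The affine version was derived in \cite[Section 5]{HL} with the help of Burchard's theorem for sets. Proposition~\ref{prop_rigid} suffices here as well.

\begin{theorem}[Haddad and Ludwig]
If $\alpha>n$ and $f\in L^p(\R^n)$ is non-negative, then
\[
\gamma_{n,\alpha}\Vert f\Vert_p^2\le A_\alpha(f)\le I(f,|\cdot|^{\alpha-n},f).
\]
The first inequality is an equality if and only if $f$ has the form \eqref{eq_extremal}. The second is an equality for all radially symmetric $f$.
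\end{theorem}

\noindent
(In \cite[Section 5]{HL}, the exponent of the extremal functions is misprinted as $-(n-\alpha)/2$.)

\begin{proof}
By \eqref{eq_polar} and the reverse H\"older inequality,
\begin{equation}\label{eq_inf}
A_\alpha(f)\le I(f,\Vert\cdot\Vert_K^{\alpha-n},f)
\end{equation}
for every centered ellipsoid $K$ of volume $\omega_n$. The case $K=\B$ is the second inequality, and radial functions give equality as before.

For the first inequality, assume that $f\ne0$ and $A_\alpha(f)<\infty$. Since $f*f^-$ is positive near the origin, $\rho_{\hls\alpha f}>0$. Let $K$ be the dilate of $\hls\alpha f$ of volume $\omega_n$, and put $v=\Vert\cdot\Vert_K^2$ and $\beta=(\alpha-n)/2$. For $r>0$,
\begin{equation}\label{eq_complement}
I(f,\one_{\{v\ge r\}},f)\ge I(f^\star,\one_{\{q\ge r\}},f^\star).
\end{equation}
Indeed, for integrable $f$ this is Riesz's inequality for the kernel $\one_{\{v<r\}}$, subtracted from $\Vert f\Vert_1^2$. The general case follows by monotone convergence, using the integrable functions $\min\{(f-1/j)_+,j\}$. Integrating \eqref{eq_complement} against $\beta r^{\beta-1}\d r$ and using \eqref{eq_polar} and the theorem of Dou and Zhu, we obtain
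\[
A_\alpha(f)=I(f,v^\beta,f)\ge I(f^\star,q^\beta,f^\star)\ge\gamma_{n,\alpha}\Vert f\Vert_p^2.
\]

If equality holds, then $f^\star=a(1+\lambda q)^{-(n+\alpha)/2}$ with $a,\lambda>0$, so $f$ is integrable. Moreover, \eqref{eq_complement} is an equality for almost every $r$. Subtracting it from $\Vert f\Vert_1^2$ and integrating against $e^{-r}\d r$ gives $I(f,e^{-v},f)=I(f^\star,e^{-q},f^\star)<\infty$, and Proposition~\ref{prop_rigid} yields \eqref{eq_extremal}. The converse follows from \eqref{eq_inf} and \eqref{eq_converse}, which remains valid for $\alpha>n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} F.~M. Ba\^eta and X.~Cai, \emph{Chord Sobolev inequalities}, arXiv:2602.15160.

\bibitem{Beckner} W.~Beckner, \emph{Functionals for multilinear fractional embedding}, Acta Math. Sin. (Engl. Ser.) \textbf{31} (2015), 1--28.

\bibitem{Burchard96} A.~Burchard, \emph{Cases of equality in the Riesz rearrangement inequality}, Ann. of Math. (2) \textbf{143} (1996), 499--527.

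\bibitem{Carlen91} E.~A. Carlen, \emph{Superadditivity of Fisher's information and logarithmic Sobolev inequalities}, J. Funct. Anal. \textbf{101} (1991), 194--211.

\bibitem{CM} E.~A. Carlen and F.~Maggi, \emph{Stability for the Brunn--Minkowski and Riesz rearrangement inequalities, with applications to Gaussian concentration and finite range non-local isoperimetry}, arXiv:1507.03454.

\bibitem{DZ} J.~Dou and M.~Zhu, \emph{Reversed Hardy--Littlewood--Sobolev inequality}, Int. Math. Res. Not. IMRN (2015), 9696--9726.

\bibitem{HL} J.~Haddad and M.~Ludwig, \emph{Affine Hardy--Littlewood--Sobolev inequalities}, arXiv:2212.12194.

\bibitem{Lieb77} E.~H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Studies in Appl. Math. \textbf{57} (1977), 93--105.

\bibitem{Lieb83} E.~H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. (2) \textbf{118} (1983), 349--374.

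\bibitem{Lieb90} E.~H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. \textbf{102} (1990), 179--208.

\bibitem{LL} E.~H. Lieb and M.~Loss, \emph{Analysis}, second ed., Graduate Studies in Mathematics, vol.~14, Amer. Math. Soc., Providence, RI, 2001.

\bibitem{LZL} Y.~Lin, J.~Zhou, and J.~Lan, \emph{Generalized affine Hardy--Littlewood--Sobolev inequalities}, arXiv:2508.01176.

\bibitem{Polya} G.~P\'olya, \emph{Herleitung des Gau{\ss}schen Fehlergesetzes aus einer Funktionalgleichung}, Math. Z. \textbf{18} (1923), 96--108.

\bibitem{WW} Z.~Wei and D.~Wu, \emph{Sharp asymptotics and stability for a two-power affine Hardy--Littlewood--Sobolev inequality}, arXiv:2611.14917.

\bibitem{Zhang99} G.~Zhang, \emph{The affine Sobolev inequality}, J. Differential Geom. \textbf{53} (1999), 183--202.

\end{thebibliography}

\end{document}
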